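\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\blk}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
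\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Conjugacy characters of linear groups]{Asymptotics of conjugacy characters of finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic representation theory, special linear group, conjugacy representation, Plancherel measure, commuting matrices}

\begin{document}

\begin{abstract}
Decomposing the action of a finite group on one of its conjugacy classes is an old problem. For symmetric groups it is a companion of Thrall's problem. We solve it asymptotically for $SL_n(\F_q)$ and $GL_n(\F_q)$, uniformly in $n$ and $q$, for all classes that are not nearly quadratic. Up to a scalar factor, the answer depends only on the codimension $j$ of the largest eigenspace. We also determine, with no class excluded, when the action tends to be regular. For $n\ge3$ this happens if and only if the minimal polynomial has degree at least $3$ and $q^{2j-n+1}\to\infty$. This solves a problem of Adin, Roichman and Tsilevich.
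\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Conjugacy characters and Thrall's problem}

The {\em conjugacy character} $\phi^x$ of an element $x$ of a finite group $G$ is the permutation character of $G$ on the conjugates of $x$. It is induced from the trivial character of the centralizer of $x$. In a symmetric group, inducing a different linear character of the centralizer gives a higher Lie character, whose decomposition into irreducibles was asked for by Thrall~\cite{Thrall}. No general combinatorial rule is known for either family.

Adin, Roichman and Tsilevich~\cite{ART} proposed to ask for the multiplicities of typical irreducibles in a large group instead. They showed that many higher Lie and conjugacy characters of symmetric groups, including a random one, are asymptotically proportional to the regular character. They then raised the question for groups of Lie type, singling out the following case.

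\begin{problem}[{\cite[Section 9.2]{ART}}]\label{prob}
Determine the sequences $x\in SL_n(\F_q)$, with $n\to\infty$ or $q\to\infty$, for which $\phi^x$ tends to be regular. Does this hold for uniformly random $x$ when $q$ is fixed?
\end{problem}

We solve this problem. We also find the asymptotic decomposition when $\phi^x$ is far from regular, for all but a thin family of classes.

\subsection{Asymptotic proportionality of characters}

A nonzero character $\rho$ defines a probability measure on the irreducible characters,
\[
\mu_\rho(\chi):=\frac{\langle\rho,\chi\rangle\,\chi(1)}{\rho(1)} .
\]
For the regular character this is the Plancherel measure. Put
$\dist(\rho,\rho'):=\frac12\sum_\chi|\mu_\rho(\chi)-\mu_{\rho'}(\chi)|$.

\begin{definition}
Two sequences of characters $\rho$, $\rho'$ are {\em asymptotically proportional} if $\dist(\rho,\rho')\to0$. Equivalently,
\[
\frac{\langle\rho,\chi\rangle}{\rho(1)}\sim\frac{\langle\rho',\chi\rangle}{\rho'(1)}
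\]
uniformly for $\chi$ outside a set of $\mu_{\rho'}$-measure $o(1)$.
\end{definition}

This is the notion of~\cite{ART} with convergence in probability in place of convergence along Plancherel-typical paths. The change is natural here, since our groups need not be nested.

From now on $SL_n(\F_q)\le G\le GL_n(\F_q)$, and $Z$ is the group of scalar matrices in $G$. All of $n,q,G,x$ may vary along a sequence. Since $Z$ acts trivially by conjugation, we write $\Reg$ for the regular character of $G/Z$. We say that $\phi^x$ {\em tends to be regular} if it is asymptotically proportional to $\Reg$.

\subsection{Existing results}

For symmetric groups, the asymptotic study of the conjugation action goes back to Adin and Frumkin~\cite{AF}. The distance from a permutation character to the regular one also arises in quantum Fourier sampling. In that setting it was bounded by Kempe and Shalev~\cite{KS} and by Fulman~\cite{Fulman}.

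For simple groups of Lie type, Heide, Saxl, Tiep and Zalesski~\cite{HSTZ} determined which irreducibles occur in the conjugation action, and showed that a single class accounts for all of them. Exact multiplicities are known when the centralizer is a symmetric subgroup of $GL_n$, as for $GL_a\times GL_b$ with $q$ odd; see Henderson~\cite{Henderson}. These classes have quadratic minimal polynomials.

Problem~\ref{prob} calls for sharp bounds on the fixed point ratios $\phi^x(g)/\phi^x(1)$. For primitive non-subspace actions of classical groups and $g$ of prime order, Burness~\cite{Burness} bounds the fixed point ratio by $|g^G|^{-1/2+O(1/n)}$. Our actions are usually imprimitive, and we need to go below $|g^G|^{-1/2}$ for every noncentral $g$.

\subsection{Main results}

We allow $x$ to be any $n\times n$ matrix over $\F_q$. Its {\em support}, {\em quadratic rank} and {\em excess} are
\[
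s(x):=\min_{\alpha\in\Fb}\rk(x-\alpha),\qquad
r(x):=\min_{\alpha,\beta\in\Fb}\rk\,(x-\alpha)(x-\beta),\qquad
\delta(x):=2s(x)-n .
\]
Thus $r(x)=0$ exactly when the minimal polynomial of $x$ has degree at most $2$. Let $\omega_m$ be the permutation character of $G$ acting by left multiplication on the nonzero $n\times m$ matrices, taken up to scalars.

Our first main result says that the asymptotic decomposition of $\phi^x$ depends on a single integer.

\begin{theorem}\label{thm:universal}
If $q^{r(x)}\to\infty$, then $\phi^x$ is asymptotically proportional to $\omega_{2s(x)}$.
\end{theorem}

When $q\to\infty$, only minimal polynomials of degree at most $2$ are excluded. For $G=GL_n(\F_q)$ and $j=s(x)$, sorting matrices by their row spaces makes the conclusion explicit. For $\mu_{\phi^x}$-almost all $\chi$,
\[
\langle\phi^x,\chi\rangle\sim\frac{(q-1)\,|x^G|}{q^{2jn}}\sum_{i=1}^{\min(2j,n)}\binom{2j}{i}_{\!q}\,\langle\chi|_{G_i},1\rangle ,
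\]
where $G_i$ is the pointwise stabilizer of an $i$-dimensional subspace. For the constituents of $\omega_m$ in the standard parametrization, see~\cite[Section 3]{GLT}.

Our second main result answers the first question of Problem~\ref{prob}.

\begin{theorem}\label{thm:criterion}
Let $n\ge3$ and $|G|\to\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The character $\phi^x$ tends to be regular.
\item[\rm(b)] Eventually $r(x)\ge1$, and $q^{\delta(x)+1}\to\infty$.
\item[\rm(c)] The number of orbits of $G$ on $x^G\times x^G$ is $(1+o(1))\,|x^G|^2/|G/Z|$.
\end{enumerate}
\end{theorem}

For fixed $q$, condition (b) says just that $s(x)-n/2\to\infty$. For $q\to\infty$, it says that no eigenspace has dimension above $n/2$ and that the minimal polynomial is not quadratic. The case $n=2$ can be read off the character table.

\begin{remark}
The threshold $n/2$ is known from other questions. The condition just stated for $q\to\infty$ is also Gerhardt's criterion~\cite{Gerhardt} for two conjugates of $x$ to generate a dense subgroup of $SL_n$ over an uncountable algebraically closed field. Benoist and Kobayashi~\cite{BK} proved that $L^2(SL_n(\mathbb R)/\prod_i SL_{n_i}(\mathbb R))$ is tempered if and only if $2\max_i n_i\le n+1$.
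\end{remark}

Both theorems rest on Theorem~\ref{thm:commute}, a uniform bound for the probability that elements of two conjugacy classes commute. Its other consequences are Corollary~\ref{cor:random} (random elements, the second question of Problem~\ref{prob}) and Corollary~\ref{cor:induced} (all characters induced from centralizers).

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:lemmas} contains four counting lemmas. Theorem~\ref{thm:commute} is proved in Section~\ref{sec:commute}, Theorem~\ref{thm:criterion} in Section~\ref{sec:regular}, and Theorem~\ref{thm:universal} in Section~\ref{sec:universal}. The corollaries are derived in Section~\ref{sec:variations}, and Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We write $V=\F_q^n$. Unless another group is named, conjugacy is under the general linear group.

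A uniformly random $a\times b$ matrix with $a\le b$ has rank $a$ with probability
\begin{equation}\label{eq:fullrank}
\prod_{i=b-a+1}^{b}(1-q^{-i})\ \ge\ \max\left(\tfrac14,\ 1-2q^{a-b-1}\right).
\end{equation}
Consequently $\F_q^u$ has at most $4q^{t(u-t)}$ subspaces of dimension $t$, and at most $4q^{2in-i^2}$ matrices of size $n\times n$ have rank $i$.

Let $P(x,h)=P(h,x)$ be the probability that $x$ commutes with a uniformly random conjugate of $h$. It does not change if scalars are added to $x$ or to $h$. For $G=GL_n(\F_q)$ we have $\phi^x(g)/\phi^x(1)=P(x,g)$.

\subsection{The distance between characters}

\begin{lemma}\label{lem:dist}
Let $\rho,\rho'$ be nonzero characters of $G$.
\begin{enumerate}
\item[\rm(a)] Restriction, inflation and induction do not increase $\dist(\rho,\rho')$.
\item[\rm(b)] If $\rho-\rho'$ is a character, then $\dist(\rho,\rho')\le1-\rho'(1)/\rho(1)$.
\item[\rm(c)] If $Z$ acts in $\rho$ and $\rho'$ by the same linear character, then
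\[
4\dist(\rho,\rho')^2\le\frac1{|Z|}\sum_{g\in G}\left|\frac{\rho(g)}{\rho(1)}-\frac{\rho'(g)}{\rho'(1)}\right|^2 .
\]
\item[\rm(d)] For every function $X$ of an irreducible character,
\[
|\E_\rho X-\E_{\rho'}X|^2\le2\dist(\rho,\rho')\left(\E_\rho|X|^2+\E_{\rho'}|X|^2\right),
\]
where $\E_\rho$ denotes expectation under $\mu_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operations in (a) multiply all degrees by a constant, so they act on the measures by Markov kernels. Part (b) is immediate, and (d) is the Cauchy--Schwarz inequality. For (c), which is standard (cf.~\cite{Fulman}), write $\rho/\rho(1)-\rho'/\rho'(1)=\sum a_\chi\chi$. Then $(\sum|a_\chi|\chi(1))^2\le|G/Z|\sum|a_\chi|^2$, and we apply orthogonality.
\end{proof}

\subsection{Types of matrices}

The {\em type} of an $n\times n$ matrix $h$ is the vector $b(h)=(b_{\alpha,i})$, with $\alpha\in\Fb$ and $i\ge1$, where $b_{\alpha,i}$ counts the Jordan blocks with eigenvalue $\alpha$ and size at least $i$. It determines the class of $h$, and its coordinates add up to $n$. The space of maps intertwining $h_1$ and $h_2$ has dimension $b(h_1)\cdot b(h_2)$. For $h_i$ of size $n_i$, put
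\[
d(h):=\tfrac12\left(n^2-b(h)\cdot b(h)\right),\qquad
\gamma(h_1,h_2):=n_1n_2-b(h_1)\cdot b(h_2)\ \ge0 .
\]
Directly from the definitions,
\begin{gather}
d(h_1\oplus h_2)=d(h_1)+d(h_2)+\gamma(h_1,h_2),\label{eq:dsum}\\
d(h_1)+d(h_2)-\gamma(h_1,h_2)=\tfrac12\left((n_2-n_1)^2-\|b(h_2)-b(h_1)\|^2\right).\label{eq:ddiff}
\end{gather}
Appending a zero block of size $1$ to $h$ increases $d(h)$ by $\rk h$.

Let $s=s(h)$, and let $e(h)$ be the number of distinct eigenvalues of $h$ in $\Fb$. We use the following facts.

\begin{enumerate}
\item[(T1)] The sorted coordinates $a_1\ge a_2\ge\cdots$ of $b(h)$ form the partition conjugate to the degrees of the invariant factors. We have $s=n-a_1$ and $r(h)=n-a_1-a_2$. So $h$ has $n-s$ invariant factors, of which exactly $r(h)-\delta(h)\ge0$ are linear. Also $e(h)\le s+1$ and $ns/2\le d(h)\le ns$. If $s<n/2$, then $\rk(h-\alpha)=s$ for some $\alpha\in\F_q$.

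\item[(T2)] The type of $h$ on an invariant subquotient is coordinatewise at most $b(h)$. Hence it has support at most $s$, and there are at most $2^s$ such types in each dimension.

\item[(T3)] The class of $h$ has between $\frac14q^{2d(h)}$ and $4^{s+1}q^{2d(h)}$ elements. Indeed, the centralizer has order $q^{b(h)\cdot b(h)}$ times at most $s+1$ products of the form~\eqref{eq:fullrank}, one for each distinct elementary divisor~\cite[IV.2]{Macdonald}.

\item[(T4)] At most $8^sq^e$ classes have support $s$ and $e$ distinct eigenvalues. Indeed, choose the squarefree polynomial whose roots are the eigenvalues, and list the nonzero coordinates of the type for one root of each irreducible factor in turn. There are at most $2^s$ choices for each of the following: the position of a largest entry, the list of the other entries, and the breaks between factors.
\end{enumerate}

\subsection{Hall polynomials and character degrees}

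Fix $0<t\le\frac12$. The Hall--Littlewood functions $P_\la$ and $Q_\la=\eta_\la P_\la$, where $\eta_\la=\prod_i\prod_{u\le m_i(\la)}(1-t^u)$, are dual bases for a positive scalar product in which the products of power sums are orthogonal.

\begin{theorem}[{\cite[III.3--III.5]{Macdonald}}]\label{thm:hall}
There are numbers $f^\la_{\mu\nu}$, depending on $t$, such that
\[
P_\mu P_\nu=\sum_\la f^\la_{\mu\nu}P_\la,\qquad Q_\la(X,Y)=\sum_{\mu,\nu}f^\la_{\mu\nu}Q_\mu(X)Q_\nu(Y).
\]
Over a discrete valuation ring with residue field of order $1/t$, a finite module of type $\la$ has $t^{n(\mu)+n(\nu)-n(\la)}f^\la_{\mu\nu}$ submodules of type $\mu$ with quotient of type $\nu$. Here $n(\la)=\sum_i\binom{\la'_i}2$.
\end{theorem}

Green's degree formula~\cite[IV.6]{Macdonald} implies that every irreducible character $\chi$ of $GL_n(\F_q)$, and hence of any subgroup, satisfies
\begin{equation}\label{eq:green}
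\chi(1)\le2^nq^{n(n-1)/2}.
\end{equation}

\section{Four counting lemmas}\label{sec:lemmas}

The exponent in the first lemma is that of a dimension bound of Lusztig~\cite[Section 1]{Lusztig}. We need a constant that depends on the support and not on $n$.

\begin{lemma}\label{lem:ext}
Let $h,h_1,h_2$ have sizes $n=n_1+n_2$, $n_1$, $n_2$, and let $s\ge\max(s(h),1)$. The number $K$ of matrices $h_{12}$ for which $\blk{h_1}{h_{12}}{h_2}$ is conjugate to $h$ satisfies
\[
K\le C^sq^{d(h)-d(h_1)-d(h_2)} .
\]
\end{lemma}

\begin{proof}
We first prove this with $C^n$ in place of $C^s$. Let $\ex$ be the specialization $p_1\mapsto1$, $p_i\mapsto0$ for $i>1$. By duality, $\ex Q_\la$ is a positive multiple of the coefficient of $P_\la$ in $P_{(1)}^{|\la|}$. When $1/t$ is a prime power, this is in turn a positive multiple of the number of composition series of a module of type $\la$. So $\ex P_\la>0$, and Theorem~\ref{thm:hall} gives, for $f=f^\la_{\mu\nu}\ge0$,
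\[
f\ex P_\la\le\ex P_\mu\ex P_\nu,\qquad
f\,\eta_\mu\eta_\nu\ex P_\mu\ex P_\nu\le2^{|\la|}\eta_\la\ex P_\la .
\]
Since $2^{-|\mu|}\le\eta_\mu\le1$, multiplying these yields $f\le2^{|\la|}$. Apply this to each primary component of $h$. The number $g$ of $h$-invariant subspaces on which $h$ acts like $h_1$, with quotient action like $h_2$, satisfies
\[
g\le2^nq^{(\|b(h)\|^2-\|b(h_1)\|^2-\|b(h_2)\|^2)/2}.
\]
Now count the pairs consisting of a conjugate of $h$ and such a subspace in two ways. This gives $K=g\,q^{n_1n_2}z(h_1)z(h_2)/z(h)$, where $z$ denotes the order of the centralizer. The bound with $C^n$ follows from the centralizer formula in (T3).

It remains to treat $n>6s$. By (T1) we may assume $\rk h\le s$. Suppose that $K>0$ and $h_2=h_2'\oplus0_N$ with $N>s$. The last $N$ columns of $h_{12}$ span a space $T$ of dimension at most $u:=\rk h-\rk h_2\le s$. The class of the block matrix depends only on $T$ and on the other columns. At most $q^{N\dim T}$ tuples of length $N$ span $T$, while at least $\frac14q^{s\dim T}$ tuples of length $s$ do. Hence $K\le4q^{u(N-s)}K^-$, where $K^-$ is the same count after deleting $N-s$ zero blocks from both $h$ and $h_2$. This deletion lowers $d(h)-d(h_1)-d(h_2)$ by exactly $u(N-s)$.

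Treat $h_1$ in the same way, using rows. Afterwards each $h_i$ has rank at most $s$ and at most $s$ zero blocks of size $1$. So the total size is at most $6s$, and the first part applies.
\end{proof}

\begin{lemma}\label{lem:block}
Let $y$ be a uniformly random conjugate of an operator $y_0$ on an $m$-dimensional space $Y$. Let $T,U\subseteq Y$ be subspaces with $T\cap U=0$, $\dim T=u$ and $u-1+\dim U\le m/2$. Then $y$ induces a prescribed map $T\to Y/U$ with probability at most $16(u+1)q^{-u\,s(y_0)/2}$.
\end{lemma}

\begin{proof}
Write $y=g^{-1}y_0g$, and let $\varphi:T\to Y$ lift the prescribed map. Then $y|_T=\varphi$ if and only if $g$ is in the kernel of the linear map $g\mapsto g\varphi-y_0g|_T$ from $\Hom(Y,Y)$ to $\Hom(T,Y)$. Under the trace pairing, the cokernel of this map is dual to $\{\theta\in\Hom(Y,T):\varphi\theta=\theta y_0\}$. So our probability is at most $4q^{-um}$ times the number of such pairs $(\varphi,\theta)$.

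Fix the image $T'$ of $\theta$, of dimension $t$; there are at most $4q^{t(u-t)}$ choices. Since $\varphi T'\subseteq T'$ and $T'\cap U=0$, the map $\varphi$ is determined on $T'$. There are at most $q^{(u-t)\dim U}$ ways to complete it, and then at most $q^{t(m-s(y_0))}$ intertwiners $\theta$. The total exponent of $q$ is
\[
-(u-t)(m-t-\dim U)-t\,s(y_0)\le-u\,s(y_0)/2 .
\]
Sum over $0\le t\le u$.
\end{proof}

The next lemma is a quantitative form, for our quadratic form, of an inequality of Kac for the fundamental region of a quiver~\cite{Kac}.

\begin{lemma}\label{lem:kac}
Let $a=(a_1\ge a_2\ge\cdots)$ be a partition of $n$ with $\delta:=n-2a_1\ge0$ and $r:=n-a_1-a_2\ge1$. For an integer vector $0\le w\le a$ with coordinate sum $|w|$, put
\[
\beta(w):=|w|(n-|w|)-2\,w\cdot(a-w).
\]
If $a=w^1+\dots+w^\ell$ with $\ell\ge2$ such vectors, all nonzero, and $t=n-\max_\tau|w^\tau|$, then
\[
\sum_\tau\beta(w^\tau)\ \ge\ \ell-1+\tfrac1{144}\,t\min(\delta+t,r).
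\]
\end{lemma}

\begin{proof}
Let $w\ne0,a$. Since $\beta(w)=\beta(a-w)$, assume first that $m:=|w|\le n/2$. Put $p=m/n$, $p_i=w_i/a_i$ and $u_i=n-2a_i$, so that $u_1=\delta$ and $u_i\ge r$ for $i\ge2$. Expanding the squares shows that
\begin{equation}\label{eq:kac}
\beta(w)=\sum_iu_ia_ip_i(1-p_i)+n\sum_ia_i(p_i-p)^2\ \ge\ (1-p)^2\sum_iu_iw_i .
\end{equation}
The inequality uses $n\ge u_i$ and $p_i(1-p_i)+(p_i-p)^2\ge p_i(1-p)^2$.

If $w_1\le3m/4$, this gives $\beta(w)\ge rm/16$. Otherwise it gives $\beta(w)\ge\delta m/8$, and also $\beta(w)\ge na_1(p_1-p)^2\ge2(w_1-m/2)^2\ge m^2/8$. So for every $w\neq0,a$,
\[
\beta(w)\ge\tfrac1{16}\,m\min(\delta+m,r),\qquad m=\min(|w|,n-|w|).
\]
In particular the integer $\beta(w)$ is at least $1$. If the largest $|w^\tau|$ is at least $n/4$, then $m\ge t/3$ for that vector, and the lemma follows.

Suppose that all $|w^\tau|<n/4$, and let $w$ be one of these vectors. We claim that $\beta(w)\ge2$ when $w_1<|w|$. If $\sum u_iw_i\ge2$, then \eqref{eq:kac} gives $\beta(w)\ge9/8$, which suffices. Otherwise $u_i=w_i=1$ for some $i\ge2$. Then $n$ is odd, so all the $u$'s are positive, $w$ is a unit vector, and $\beta(w)=u_i+1=2$. Therefore $\beta(w)-1\ge r(|w|-w_1)/8$ for every $w=w^\tau$. Summing gives $\sum_\tau\beta(w^\tau)\ge\ell+rn/16$.
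\end{proof}

The last lemma uses the factorization of a matrix through its image, as in Kraft and Procesi~\cite{KP}.

\begin{lemma}\label{lem:small}
Let $j=s(x)$ and $\rk h=i$.
\begin{enumerate}
\item[\rm(a)] We have $P(x,h)\le4q^{3i^2-2ji}$.
\item[\rm(b)] If $q$ and $i$ are fixed and $r(x)-\delta(x)\to\infty$, then $P(x,h)=(1+o(1))q^{-2ji}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=n-j$. Write a matrix of rank $i$ as $\iota\pi$, with $\iota:\F_q^i\to V$ injective and $\pi:V\to\F_q^i$ surjective. It commutes with $x$ if and only if $x\iota=\iota y$ and $\pi x=y\pi$ for some $i\times i$ matrix $y$. For a given $y$ there are at most $q^{2b(x)\cdot b(y)}\le q^{2ki}$ such pairs. The class of $h$ has at least $\frac14q^{2i(n-i)}$ elements by (T3). This proves (a).

For (b), the matrix $x$ has $l=r(x)-\delta(x)$ linear invariant factors, and we may take their root to be $0$. The class of $\iota\pi$ is determined by $\pi\iota$. So a random conjugate of $h$ comes from a random full rank pair with a fixed value of $\pi\iota$. There are $(1+o(1))q^{2ni-i^2}$ such pairs.

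If $y\ne0$, then $b(x)\cdot b(y)\le ki-l$, so these $y$ account for $o(q^{2ki})$ pairs. For $y=0$ we count maps $\iota$ into $\ker x$ and maps $\pi$ out of $V/xV$; both spaces have dimension $k$. The natural map $\ker x\to V/xV$ has rank at least $l$, so its composite with almost every $\iota$ is injective. For such $\iota$, there are $q^{(k-i)i}$ maps $\pi$ giving the fixed product, and almost all are surjective. In total $(1+o(1))q^{2ki-i^2}$ pairs give matrices commuting with $x$.
\end{proof}

\section{Commuting conjugacy classes}\label{sec:commute}

\begin{theorem}\label{thm:commute}
Let $x$ be an $n\times n$ matrix with $\delta=\delta(x)\ge0$ and $r=r(x)\ge1$. Then for every $s\ge1$,
\[
\sum_{h:\ s(h)=s}P(x,h)^2\ \le\ C^s\,q^{\,1-cs\min(\delta+s,\,r)},
\]
where $h$ runs over the $n\times n$ matrices over $\F_q$.
\end{theorem}

Let $A(x,h)$ be the number of conjugates of $h$ that commute with $x$, and put
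\[
N(x,h):=A(x,h)\,q^{-d(h)} .
\]
By (T3), the class of $h$ contributes at most $4N(x,h)^2$ to the sum. So by (T4) it suffices to prove, for $s=s(h)\ge1$, that
\begin{equation}\label{eq:goal}
N(x,h)^2\le C^sq^{\,1-e(h)-cs\min(\delta+s,\,r)} .
\end{equation}
We break $x$ into pieces in a bounded number of steps, and then apply Lemma~\ref{lem:kac}.

\subsection{A cutting lemma}

Let $W=\ker x^i$, and let $x_1,x_2$ be the operators induced on $W$ and $V/W$. Choose a complement of $W$, and consider the random matrix $y=\blk{x_1}{y_{12}}{y_2}$. Here $y_2$ is a uniform conjugate of $x_2$, and $y_{12}$ is uniform and independent of it. For classes $h_1,h_2$ put
\[
N(x,h;h_1,h_2):=q^{-d(h)}\sum_{h'}\Prob(yh'=h'y),
\]
where $h'$ runs over the block triangular conjugates of $h$ whose diagonal blocks lie in these classes. By (T2), at most $4^s$ pairs of classes occur. The following lemma exploits the fact that the class of $x$ is induced, in the sense of Lusztig and Spaltenstein~\cite{LS}, from those of $x_1$ and $x_2$.

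\begin{lemma}[Cutting Lemma]\label{lem:cut}
For arbitrary $x,h$ and $s\ge\max(s(h),1)$,
\begin{align}
N(x,h)&\le4\sum_{h_1,h_2}N(x,h;h_1,h_2),\label{eq:cut1}\\
N(x,h;h_1,h_2)&\le C^s\,N(x_1,h_1)\,N(x_2,h_2)\,q^{-\gamma(h_1,h_2)}.\label{eq:cut2}
\end{align}
\end{lemma}

\begin{proof}
The block $y_{12}$ induces a uniformly random map $\ker y_2\to W/\ker x_1^{i-1}$. These spaces have dimensions $b_{0,i+1}(x)\le b_{0,i}(x)$, so the map is injective with probability at least $\frac14$. Suppose that it is. Then $\ker y^i=W$, since otherwise $\ker y^i/W$ would contain a nonzero $v\in\ker y_2$, and $x_1^{i-1}y_{12}v=0$. It follows that $\ker y^{i+m}/W=\ker y_2^m$ for all $m$, so $y$ is conjugate to $x$. Moreover, every matrix commuting with $y$ preserves $W$. This proves \eqref{eq:cut1}.

The matrix $h'=\blk{h_1}{h_{12}}{h_2}$ commutes with $y$ if and only if the diagonal blocks commute and
\begin{equation}\label{eq:offdiag}
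h_1y_{12}-y_{12}h_2=x_1h_{12}-h_{12}y_2 .
\end{equation}
The left side is a linear function of $y_{12}$ of rank $\gamma(h_1,h_2)$. So, given $y_2$, equation \eqref{eq:offdiag} holds with probability $0$ or $q^{-\gamma(h_1,h_2)}$. There are $A(x_1,h_1)A(x_2,h_2)$ choices of commuting diagonal blocks, and Lemma~\ref{lem:ext} counts the blocks $h_{12}$. This proves \eqref{eq:cut2}.
\end{proof}

\subsection{Breaking $x$ into pieces}

The {\em layers} of a generalized eigenspace of $x$ are the quotients $\ker(x-\alpha)^i/\ker(x-\alpha)^{i-1}$. Their dimensions $b_{\alpha,i}(x)$ weakly decrease, and are at most $n/2$ since $\delta\ge0$. A layer of dimension at least $n/10$ is a {\em piece} by itself. The remaining layers are collected, in order, into pieces of dimension in $[n/10,n/5)$, except that the last piece may be smaller. This gives at most $11$ pieces.

\smallskip
{\em Case A: some generalized eigenspace has dimension greater than $9n/10$.} Its eigenvalue lies in $\F_q$, and we take it to be $0$. Apply Lemma~\ref{lem:cut} with $W$ the first piece. Then cut the second piece off $V/W$, and so on. We stop when what remains is the last piece, or the part on which $x$ is invertible.

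Let $n_1=\dim W$ and $n_2=n-n_1$ for the first cut. Then
\begin{equation}\label{eq:firstcut}
n/10\le n_1\le n/2,\qquad n_2-n_1\le r,\qquad s(x_2)\ge7r/10 .
\end{equation}
Indeed, if $\dim\ker x\ge n/10$, then $W=\ker x$ is the largest eigenspace, so $n_2-n_1=\delta\le r$ and $s(x_2)=r$. Otherwise all coordinates of $b(x)$ are below $n/10$ and $n_1<n/5$. Then $r>4n/5\ge n_2-n_1$ and $s(x_2)>7n/10$.

\smallskip
{\em Case B: all generalized eigenspaces have dimension at most $9n/10$.} Write $V=\bigoplus V_i$ with at most $11$ summands. Each summand is either a primary component of $x$ of dimension at least $n/10$, or a sum of smaller primary components with total dimension below $n/5$. On a summand of the first kind, the semisimple part of $x$ generates a field $\F_{q^{m_i}}$ and acts as a scalar $\alpha_i$. For the second kind put $m_i=1$.

A matrix commuting with $x$ is a direct sum of $\F_{q^{m_i}}$-linear maps $g_i$ commuting with $x|_{V_i}$. Over $\Fb$, the space $V_i$ splits into $m_i$ summands, on which $g_i$ acts by its Galois conjugates. Denote the actions on all these summands by $h_u$. By \eqref{eq:dsum},
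\[
N(x,h)=\sum_{(g_i)}q^{-\sum_{u<u'}\gamma(h_u,h_{u'})}\prod_iN(x|_{V_i},g_i),
\]
where the $i$-th factor is computed over $\F_{q^{m_i}}$. The sum is over tuples of classes with $\bigoplus g_i$ conjugate to $h$, and has at most $2^{11s}$ terms by (T2). Now cut each summand of the first kind into its pieces, applying Lemma~\ref{lem:cut} to $x-\alpha_i$ over $\F_{q^{m_i}}$.

\smallskip
In both cases, the subquotients of $V\otimes\Fb$ that have appeared form a rooted tree. A subquotient defined over $\F_{q^m}$ gives $m$ conjugate vertices. The children of the root have dimension at most $9n/10$. A leaf either has dimension below $n/5$ or is a single layer. Hence the partition $a$ formed by the dimensions of the leaves satisfies
\begin{equation}\label{eq:leaves}
n-2a_1\ge\min(\delta,\tfrac35n)\ge\tfrac35\delta,\qquad n-a_1-a_2\ge\min(r,\tfrac3{10}n)\ge\tfrac3{10}r .
\end{equation}

At the leaves we use the trivial bound $N(\,\cdot\,,h_v)\le4^{s+1}q^{d(h_v)}$ from (T3), over the field of definition. The number of steps is bounded. So $N(x,h)$ is at most $C^s$ times a sum of at most $C^s$ terms $q^E$, where
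\[
E=\sum_{v\text{ a leaf}}d(h_v)-\sum_{\{u,u'\}\text{ siblings}}\gamma(h_u,h_{u'}).
\]
In each term, every vertex $v$ carries a class $h_v$, which is an iterated extension of the classes at its children. The root carries $h$.

\subsection{Proof of Theorem~\ref{thm:commute}}

Put $\ve=1/60$. For a given term, let $\hat h$ be the direct sum of the classes at the leaves, and $\bar h$ the direct sum of the classes at the children of the root. Let $\hat s$ and $\bar s$ be their supports. Both matrices have the same eigenvalues as $h$, so $e(h)-1\le\min(\hat s,\bar s)$. We show that the square of each term is bounded by the right side of \eqref{eq:goal}, treating three ranges.

\smallskip
{\em Range 1: $\bar s\ge\ve s$ and $\hat s\ge\ve^2s$.} The dimension of a space of intertwiners is subadditive along extensions. So $\gamma(h_u,h_{u'})\ge\sum\gamma(h_v,h_{v'})$, where $v$ and $v'$ run over the leaves below $u$ and $u'$. Every pair of distinct leaves occurs for exactly one pair of siblings. By \eqref{eq:dsum},
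\[
-2E\ \ge\ 2d(\hat h)-4\sum_vd(h_v)=\sum_\tau\beta(w^\tau).
\]
Here $\tau$ runs over the nonzero coordinates of $b(\hat h)$, and $w^\tau_v=b(h_v)_\tau$. There are at least $e(h)$ such coordinates, and at least two since $\hat s>0$. Lemma~\ref{lem:kac} and \eqref{eq:leaves} give
\[
2E+e(h)-1\le-cs\min(\delta+s,r).
\]

\smallskip
{\em Range 2: $\bar s\ge\ve s$ and $\hat s<\ve^2s$.} Let $u$ run over the children of the root, of dimensions $n_u\le9n/10$, and put $p_{u\tau}=b(h_u)_\tau/n_u$. By concavity of $p(1-p)$,
\[
\sum_u2d(h_u)=\sum_{\tau,u}n_u^2\,p_{u\tau}(1-p_{u\tau})\le\frac{9n}{10}\sum_{\tau,u}n_u\,p_{u\tau}(1-p_{u\tau})\le\frac9{10}\cdot2d(\bar h).
\]
So $\sum_{u<u'}\gamma(h_u,h_{u'})\ge d(\bar h)/10\ge n\bar s/20$. Also $\sum_vd(h_v)\le d(\hat h)\le n\hat s$. Therefore
\[
2E+e(h)-1\le3n\hat s-n\bar s/10\le-\ve ns/20 .
\]

\smallskip
{\em Range 3: $\bar s<\ve s$.} In Case B we have $\bar h=h$, so we are in Case A, and $\bar h=h_1\oplus h_2$ for the first cut. For these pairs we do not expand the summand $N(x,h;h_1,h_2)$ of \eqref{eq:cut1}, but estimate it directly.

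Subtracting a scalar from $h$, assume that $\rk h_1+\rk h_2=\bar s$. The $(0,1)$-coordinate of $b(h_2)-b(h_1)$ is then at least $n_2-n_1-\bar s$. By \eqref{eq:ddiff} and \eqref{eq:firstcut},
\[
d(h_1)+d(h_2)-\gamma(h_1,h_2)\le(n_2-n_1)\bar s\le r\bar s .
\]
By (T3) and Lemma~\ref{lem:ext}, at most $C^sq^{d(h)+d(h_1)+d(h_2)}$ matrices $h'$ occur in the definition of $N(x,h;h_1,h_2)$. Hence
\[
N(x,h;h_1,h_2)\le C^sq^{r\bar s}\max_{h'}\ \Prob\left(\text{\eqref{eq:offdiag} has a solution }y_{12}\right),
\]
where the probability is over $y_2$.

Fix $h'=\blk{h_1}{h_{12}}{h_2}$. The map $\ker h_2\to W/\im h_1$ induced by $h_{12}$ has rank $\rk h'-\bar s\ge s-\bar s\ge u:=\lceil s/8\rceil$. So there are $u$ linear forms $\xi$ on $W/\im h_1$ for which the forms $\xi h_{12}$ are independent on $\ker h_2$. If \eqref{eq:offdiag} has a solution, then
\[
\xi h_{12}\,y_2=\xi x_1h_{12}\qquad\text{on }\ker h_2 .
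\]
This prescribes the transpose of $y_2$ on the span $T$ of the forms $\xi h_{12}$, modulo the annihilator $U$ of $\ker h_2$. We have $T\cap U=0$ and $u-1+\dim U\le s/8+\bar s\le n_2/2$. By Lemma~\ref{lem:block} and \eqref{eq:firstcut}, the probability is at most $C^sq^{-7rs/160}$. Thus
\[
N(x,h;h_1,h_2)^2\,q^{e(h)-1}\le C^sq^{3r\bar s-7rs/80}\le C^sq^{-3rs/80}.
\]
This completes the proof of \eqref{eq:goal}, and of the theorem. \qed

\section{Classes that tend to be regular}\label{sec:regular}

\subsection{Sufficiency}

Put
\[
\Sigma(x):=\frac1{|Z|}\sum_{g\in G\setminus Z}\left(\frac{\phi^x(g)}{\phi^x(1)}\right)^2 .
\]
The number of orbits of $G$ on $x^G\times x^G$ is $(1+\Sigma(x))|x^G|^2/|G/Z|$. Also $4\dist(\phi^x,\Reg)^2\le\Sigma(x)$ by Lemma~\ref{lem:dist}(c). So (c) implies (a) in Theorem~\ref{thm:criterion}. The next result shows that (b) implies (c).

\begin{theorem}\label{thm:quant}
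If $r(x)\ge1$ and $q^{\delta(x)+1}\ge C$, then $\Sigma(x)\le q^{-c(\delta(x)+1)}$.
\end{theorem}

\begin{proof}
We may assume $\delta=\delta(x)\ge0$. By (T1), $x$ has an invariant factor of degree $L\le n/(n-s(x))\le\delta+2$. Using scalars on the corresponding cyclic summand, we see that every $L$-th power in $\F_q^\times$ is the determinant of a matrix commuting with $x$. So the class of $x$ splits into at most $L$ orbits of $G$, all of the same size. Hence $\phi^x(g)/\phi^x(1)\le(\delta+2)P(x,g)$.

Since $r(x)\ge\max(\delta,1)\ge(\delta+1)/2$ and $G/Z$ embeds in $PGL_n(\F_q)$, Theorem~\ref{thm:commute} gives
\[
\Sigma(x)\le\frac{(\delta+2)^2}{q-1}\sum_{s(h)\ge1}P(x,h)^2\le2(\delta+2)^2\sum_{s\ge1}\left(Cq^{-c(\delta+1)/2}\right)^s .
\]
The claim follows after adjusting the constants.
\end{proof}

\subsection{Necessity}

Let $S=SL_n(\F_q)$, and let $\Phi$ be the permutation character of $S$ on the whole $GL_n(\F_q)$-class of $x$. Thus $\Phi(g)/\Phi(1)=P(x,g)$. Suppose that $\phi^x$ tends to be regular. Then so does its restriction to $S$. So does $\Phi$, which is proportional to the sum of the $GL_n(\F_q)$-conjugates of that restriction. In the rest of this section $G=S$.

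If condition (b) of Theorem~\ref{thm:criterion} fails, then some subsequence satisfies one of the three conditions below; recall that $\delta(x)\le r(x)$. The following proposition therefore completes the proof of that theorem.

\begin{proposition}
Let $n\ge3$. Then $\liminf\dist(\Phi,\Reg)>0$ in each of these cases:
\begin{enumerate}
\item[\rm(i)] $q$ is fixed, $n\to\infty$, and $\delta(x)$ is bounded above;
\item[\rm(ii)] $q\to\infty$ and $\delta(x)<0$;
\item[\rm(iii)] $q\to\infty$ and $\delta(x)=r(x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $j=s(x)$, $k=n-j$ and $\delta=\delta(x)$.

(i) Here implied constants depend on $q$ and on the bound for $\delta$. For large $n$, an eigenvalue $\alpha$ with a $k$-dimensional eigenspace has degree $m\le2$ over $\F_q$. Let $\mathcal K\subset S$ consist of the matrices $1+h$ with $h^2=0$ and $\rk h=m$, so that $|\mathcal K|\asymp q^{2mn}$. View the primary component of $\alpha$ as a space over $\F_{q^m}$. The maps $v\otimes f$ on it, with $v$ and $f$ right and left $\alpha$-eigenvectors and $f(v)=0$, give $\gg q^{2mk}$ elements of $\mathcal K$ that commute with $x$.

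Let $g_1=1+h_1$ and $g_2=1+h_2$ be independent uniform elements of $\mathcal K$, and put $X(\chi)=q^{mn}\,\E\chi(g_1)/\chi(1)$. Then
\[
\E_{\Reg}X=0,\qquad\E_{\Reg}|X|^2=O(1),\qquad\E_\Phi X\gg q^{-m\delta},
\]
and $\E_\Phi|X|^2=q^{2mn}\,\E P(x,g_1g_2^{-1})$.

The column spaces of $h_1,h_2$ meet in dimension $t$, and their row spaces in dimension $t'$, with probability $O(q^{-(t+t')n})$. By Sylvester's inequality, $\rk(h_1-h_2)\ge2m-t-t'$. So $g_1g_2^{-1}-1$ has rank $i$ with probability $O(q^{-(2m-i)n})$. Lemma~\ref{lem:small}(a) now gives
\[
\E_\Phi|X|^2\ll\sum_{i=0}^{2m}q^{-i\delta}\ll q^{-2m\delta}.
\]
Since also $1\ll q^{-2m\delta}$, the claim follows from Lemma~\ref{lem:dist}(d).

(ii) We may assume $\rk x=j$, where $2j<n$. The class of $x$ is an equivariant image of a subset of $V^j\times(V^*)^j$, and this product has the same permutation character as $V^{2j}$. Every $2j$-tuple of vectors lies in a hyperplane. So every constituent of $\Phi$ has a nonzero vector fixed by the group $U$ of transvections with a given fixed hyperplane, where $|U|=q^{n-1}$.

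Since $n\ge3$, the transvections form one class of $S$, of size $(q^n-1)(q^{n-1}-1)/(q-1)$. For a transvection $t$ put
\[
X(\chi):=(q^{n-1}-1)\frac{\chi(t)}{\chi(1)}=q^{n-1}\frac{\langle\chi|_U,1\rangle}{\chi(1)}-1 .
\]
The space of $U$-fixed vectors has at most $(q^n-1)/(q-1)$ translates, and if it is nonzero they span the module. Hence either $X(\chi)=-1$ or $X(\chi)\ge-1/q$. The constituents of $\Phi$ are of the second kind.

Under $\mu_{\Reg}$ we have $\E X=0$ and $\E X^2\to1$. Suppose that a product $t_1t_2t_3$ of transvections is scalar. Since $t_1t_2$ fixes a nonzero vector, the scalar is $1$. Then $t_1-1$ and $t_2-1$ have the same kernel or the same image, which has probability at most $2q^{1-n}$. It follows that $\E X^3\le2$, and so $\E|X|^3\le4$. Therefore
\[
\tfrac14-o(1)\le\frac{(\E X^2)^2}{\E|X|^3}\le\E|X|=2\,\E\max(-X,0)\le\frac2q+2\Prob(X=-1).
\]
Thus $\dist(\Phi,\Reg)\ge\frac18-o(1)$.

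(iii) Now $n=2m\ge4$. Either $x$ has two eigenspaces of dimension $m$, or it is a scalar plus a square-zero matrix of rank $m$. Use the splitting of Case B in the first situation, and one cut in the second. Together with \eqref{eq:ddiff}, this gives
\[
N(x,h)^2\le C^n\max_{h_1,h_2}q^{-\|b(h_1)-b(h_2)\|^2}\le C^nq^{m-e(h)},
\]
because at least $e(h)-m$ eigenvalues of $h$ occur in $h_2$ but not in $h_1$. So $\sum_hP(x,h)^2\le C^nq^m$. We also have $\Phi(1)^2\le C^nq^{n^2}$ and $|S/Z|\ge q^{n^2-1}/(4n)$. Hence $\langle\Phi,\Phi\rangle\le C^nq^m$, which bounds the number of constituents of $\Phi$.

By \eqref{eq:green}, each constituent has Plancherel measure at most $C^nq^{1-n}$. Their total measure is at most $C^nq^{1-m}\le(Cq^{-1/4})^n\to0$.
\end{proof}

\section{The asymptotics of a general conjugacy character}\label{sec:universal}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $j=s(x)$, $r=r(x)$ and $\delta=\delta(x)$. We may assume $r\ge1$. It is enough to show that every subsequence has a further subsequence on which the conclusion holds. So we may assume that one of the three steps below applies.

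In Steps 2 and 3 we eventually have $r>\delta$, so $x$ has a linear invariant factor. Its class is then a single orbit of $G$. By Lemma~\ref{lem:dist}(a), we may take $G=GL_n(\F_q)$ in those steps.

\smallskip
{\em Step 1: $q^{\delta+1}\to\infty$.} The character $\phi^x$ tends to be regular by Theorem~\ref{thm:quant}. The group $G/Z$ acts freely on the $n\times2j$ matrices of rank $n$, taken up to scalars. So $\omega_{2j}$ tends to be regular as well, by \eqref{eq:fullrank} and Lemma~\ref{lem:dist}(b).

\smallskip
{\em Step 2: $q$ and $\delta\ge0$ are constant, and $r\to\infty$.} We apply Lemma~\ref{lem:dist}(c) to the normalized characters $P(x,g)$ and
\[
\frac{\omega_{2j}(g)}{\omega_{2j}(1)}=\sum_{\alpha\in\F_q^\times}\frac{q^{2j(n-\rk(g-\alpha))}-1}{q^{2jn}-1}\le\sum_{\alpha\in\F_q^\times}q^{-2j\rk(g-\alpha)} .
\]
Fix $s_0$. The sums of their squares over the $g$ with $s(g)>s_0$ are at most
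\[
\sum_{s>s_0}C^sq^{1-cs\min(s,r)}\qquad\text{and}\qquad4q^2\sum_{i>s_0}q^{-i^2},
\]
respectively. The first bound is Theorem~\ref{thm:commute}, and the second uses $2j\ge n$. Both are arbitrarily small when $s_0$ and $r$ are large.

For $i\le s_0$ and large $n$, an element of support $i$ is a nonzero scalar plus a matrix of rank $i$. There are $O(q^{2ni})$ such elements. By Lemma~\ref{lem:small}(b), both normalized characters equal $(1+o(1))q^{-2ji}$ on them. Their contribution to the sum in Lemma~\ref{lem:dist}(c) is therefore $o(q^{-2i\delta})=o(1)$.

\smallskip
{\em Step 3: $\delta<0$, and $q$ is constant or tends to infinity.} We transfer the previous steps from dimensions near $2j$ to dimension $n>2j$.

Assume that $\rk x=j$, and let $x'$ be the restriction of $x$ to its image. The largest coordinate of $b(x')$ is $j-r$. For $\nu\ge j$, consider the pairs $(I,y)$ in which $I\subseteq\F_q^\nu$ is a $j$-dimensional subspace and $y:\F_q^\nu\to I$ is a linear map with $y|_I$ similar to $x'$. Let $\Phi_\nu$ be the permutation character of $GL_\nu(\F_q)$ on these pairs. Let $\Omega_\nu$ be the character $\omega_{2j}$ of the same group, and put $D_\nu=\dist(\Phi_\nu,\Omega_\nu)$.

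Let $\nu=2j-i$ with $i\le r$. The pairs with $y$ surjective form a single conjugacy class of matrices. By \eqref{eq:fullrank}, they make up a proportion at least $1-2q^{i-r-1}$ of all pairs. For $\nu=n$ this is the class of $x$, so we must prove that $D_n\to0$. For $0\le i\le r$, the class has support $j$, quadratic rank $r$ and excess $i$. Steps 1 and 2 therefore give
\begin{equation}\label{eq:known}
D_{2j}\to0,\qquad\text{and}\qquad D_{2j-i}\to0\ \text{ for each fixed $i\ge0$ if $q$ is constant.}
\end{equation}

For a character $\sigma$ of $GL_m(\F_q)$, let $\sigma\circ1$ be the character of $GL_\nu(\F_q)$ induced from the stabilizer of an $m$-dimensional subspace $Y$, acting through $GL(Y)$. We claim that
\begin{equation}\label{eq:stable}
\Phi_\nu=\sum_{m=j}^{\min(\nu,2j)}\sigma_m\circ1,\qquad\Omega_\nu=\sum_{m=1}^{\min(\nu,2j)}\sigma'_m\circ1,
\end{equation}
where the characters $\sigma_m,\sigma'_m$ do not depend on $\nu$.

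For $\Omega_\nu$, sort the matrices by their column spaces. For $\Phi_\nu$, let $\psi$ be a nontrivial additive character of $\F_q$, and fix $I$ and $y|_I$. The maps $y$ then form an affine space over $\Hom(\F_q^\nu/I,I)$. The space of functions on it is the direct sum of the lines spanned by the functions $y\mapsto\psi(\tr y\xi)$, where $\xi$ runs over $\Hom(I,\F_q^\nu)$ modulo $\Hom(I,I)$. Let $I$ and $y|_I$ vary, and sort all these lines by the subspace $Y=I+\xi(I)$. The functions belonging to $Y$ depend only on $I$ and $y|_Y$. So the stabilizer of $Y$ acts on their span through $GL(Y)$, by a representation that does not depend on the ambient space. This proves \eqref{eq:stable}.

Let $w_{\nu,m}$ be the share of $\sigma_m\circ1$ in the degree of $\Phi_\nu$. It is the probability that a random $(\nu-j)\times j$ matrix has rank $m-j$. Equivalently, it is the probability that a random $\nu\times2j$ matrix has rank $m$, given that its first $j$ columns are independent. The share of $\sigma'_m\circ1$ in $\Omega_\nu$ is the same probability, given only that the matrix is nonzero. For $\nu=n$ and for the $\nu$ in \eqref{eq:known}, both conditions have probability $1-o(1)$. So the two lists of shares differ by $o(1)$ in total.

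Put $\Delta_m=\dist(\sigma_m,\sigma'_m)$. By \eqref{eq:stable} and Lemma~\ref{lem:dist}(a),
\begin{equation}\label{eq:triangular}
D_n\le\sum_mw_{n,m}\Delta_m+o(1),\qquad
w_{\nu,\nu}\Delta_\nu\le D_\nu+\sum_{m<\nu}w_{\nu,m}\Delta_m+o(1),
\end{equation}
the second for the $\nu$ in \eqref{eq:known}. If $q\to\infty$, then $w_{2j,2j}$ and $w_{n,2j}$ tend to $1$. Hence $\Delta_{2j}\to0$ and $D_n\to0$.

Let $q$ be constant, and put $\Delta_i^*=\limsup\Delta_{2j-i}$. The kernel of a random $(\nu-j)\times j$ matrix has expected size at most $1+q^{2j-\nu}$, so
\begin{equation}\label{eq:tight}
\sum_{m\le2j-t}w_{\nu,m}\le(1+q^{2j-\nu})q^{-t}.
\end{equation}
By \eqref{eq:fullrank}, $w_{2j-i,2j-i}$ is at least $\frac14$ for all $i\ge0$, and at least $\frac34$ for $i\ge2$. So \eqref{eq:known}, \eqref{eq:triangular} and \eqref{eq:tight} give
\[
\Delta_i^*\le3\sup_{i'>i}\Delta^*_{i'}\quad(i\ge0),\qquad
\Delta_i^*\le\tfrac13\sup_{i'>i}\Delta^*_{i'}\quad(i\ge2).
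\]
All these numbers are at most $1$. The second inequality forces $\Delta_i^*=0$ for $i\ge2$, and the first then gives $\Delta_1^*=\Delta_0^*=0$. Finally, \eqref{eq:triangular} and \eqref{eq:tight} give $D_n\to0$.
\end{proof}

\begin{remark}
The hypothesis on $r(x)$ cannot be dropped. If $n\ge4$, $\delta(x)=r(x)=0$ and $q\to\infty$, then $\omega_n$ tends to be regular while $\phi^x$ does not.
\end{remark}

\section{Variations}\label{sec:variations}

\subsection{A random conjugacy character}

\begin{corollary}\label{cor:random}
Let $n\ge3$, and let $x$ be uniformly random in $G=SL_n(\F_q)$. Then
\[
\Prob\left(\dist(\phi^x,\Reg)>Cq^{-cn}\right)\le C^nq^{-n^2/18}.
\]
In particular, $\phi^x$ tends in probability to be regular whenever $|G|\to\infty$.
\end{corollary}

\begin{proof}
Let $k=n-s(x)$. If $k\le n/3$, then $r(x)\ge\delta(x)\ge n/3$, and Theorem~\ref{thm:quant} applies. If $k>n/3$, then $k\ge2$ and $b(x)\cdot b(x)\ge n+k(k-1)\ge n+n^2/18$. By (T3), such a class has at most $4^nq^{n^2-n-n^2/18}$ elements. The group $G$ has at least $\frac14q^{n^2-1}$ elements and meets at most $2^nq^{n-1}$ classes of matrices.
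\end{proof}

\subsection{Other characters induced from centralizers}

Higher Lie characters are induced from nontrivial characters of centralizers. Our bound covers every character of this form.

\begin{corollary}\label{cor:induced}
Let $\theta$ be an irreducible character of the centralizer of $x$ in $G$, lying over the character $\zeta$ of $Z$. If $r(x)\ge1$, then
\[
\dist\left(\Ind^G\theta,\ \Ind_Z^G\zeta\right)\le Cq^{-c(\delta(x)+1)} .
\]
\end{corollary}

\begin{proof}
The two normalized characters agree on $Z$. Outside $Z$ the second vanishes, and the first is at most $\phi^x(g)/\phi^x(1)$ in absolute value. Apply Lemma~\ref{lem:dist}(c) and Theorem~\ref{thm:quant}.
\end{proof}

\section{Further questions}\label{sec:questions}

Our results are asymptotic and concern linear groups. They do not give a combinatorial rule for Thrall's original problem.

\subsection{Nearly quadratic classes}

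Theorem~\ref{thm:criterion} applies to every class, but Theorem~\ref{thm:universal} omits those with $q^{r(x)}$ bounded.

\begin{problem}
For fixed $q$ and fixed $r(x)\ge1$, find the asymptotic decomposition of $\phi^x$ as $n\to\infty$.
\end{problem}

\subsection{Other groups of Lie type}

The Cutting Lemma relies on the fact that every nonzero nilpotent class of matrices is induced. This fails in symplectic and orthogonal groups.

\begin{problem}
Let $G$ be a unitary, symplectic or orthogonal group of dimension $n$ over a fixed finite field. Does $\phi^x$ tend to be regular exactly when $s(x)-n/2\to\infty$?
\end{problem}

\end{document}
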